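# Travelling bound states in the continuum: existence, a Weyl law, and isolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bound state in the continuum (BIC) of a periodic dielectric slab is a guided mode above the light line. We prove that BICs with nonzero Bloch wavenumber exist in every periodically modulated two-dimensional slab with two mirror symmetries, once its dielectric core is thick enough. The faces of the slab are arbitrary, no parameter is tuned, and no genericity is assumed. The BICs obey a Weyl law that is quadratic in the thickness, and almost all of them are structurally stable. We also prove that for every lamellar grating, taken with its least period, BICs off the Rayleigh thresholds are isolated for all but countably many thicknesses. Both results rest on a rigidity theorem for a single interface, proved by a monodromy argument.

## 1. Introduction

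### 1.1 Setting

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with measure of mass one. A *profile* is a real function $\varepsilon\in L^\infty(\mathbb T\times\mathbb R)$ such that, for some $L>0$,
$$\varepsilon\ge1,\qquad \varepsilon(x,z)=\varepsilon_c(x)\not\equiv1\quad(z<0),\qquad \varepsilon(x,z)=1\quad(z>L).$$
It is *primitive* if it is not $2\pi/r$-periodic in $x$ for any integer $r\ge2$. Every profile that depends on $x$ is primitive after rescaling.

The slab has permittivity $\varepsilon_h(x,z)=\varepsilon(x,|z|-h)$. It consists of a *core* $|z|<h$, which may be homogeneous, and two arbitrary mirror-image *caps*. Examples are corrugated waveguides and arrays of rods with ends of any shape. The profile is *lamellar* if $\varepsilon=1$ for all $z>0$, as for an array of rectangular rods.

For fields independent of the third coordinate, Maxwell's equations reduce to
$$\nabla_\kappa\cdot a_h\nabla_\kappa u+E\,b_hu=0,\qquad \nabla_\kappa=(\partial_x+i\kappa,\partial_z),\quad E=\omega^2. \tag{1}$$
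Here $(a,b)=(1,\varepsilon)$ in TE polarization and $(a,b)=(1/\varepsilon,1)$ in TM polarization, and likewise with subscripts $h$ and $c$.

A *mode* is a nonzero solution in $H^1(\mathbb T\times\mathbb R)$. It is a *BIC* if $E>\operatorname{dist}(\kappa,\mathbb Z)^2$. Modes split according to their parity $\sigma=\pm1$ in $z$. We write $p=(\kappa,E)$. Up to the symmetries $\kappa\mapsto-\kappa$ and $\kappa\mapsto\kappa+1$, the region with nonzero wavenumber and one open diffraction order is
$$\mathcal D=\{0<\kappa<\tfrac12,\ \ \kappa^2<E<(1-\kappa)^2\}.$$

### 1.2 Previous results

BICs at $\kappa=0$ that a symmetry decouples from radiation are classical [5, 19]. Shipman and Tu [18] analysed total reflection and transmission near a BIC whose complex dispersion relation is
$$\omega=\omega_*-\ell_1(\kappa-\kappa_*)-\ell_2(\kappa-\kappa_*)^2-\cdots,\qquad \ell_1\in\mathbb R,\quad \operatorname{Im}\ell_2>0. \tag{2}$$
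They left two basic questions open.

*Existence.* Do dielectric slabs have travelling BICs, with $\kappa_*\neq0$ and $\ell_1\ne0$? Such states have been found numerically and experimentally [16, 8] and interpreted topologically [22]. The analytical constructions I know of BICs without symmetry protection concern model systems or tune a parameter of the structure. They treat lattices [17], double arrays of thin cylinders at special distances [14], closed waveguides of special lengths [7], Schrödinger systems [20], and cavities with thin openings [23]. For equation (1), the strongest general theorems are those of Yuan and Lu [21] and Lu and Zhou [13]. They prove persistence of a BIC that is assumed to exist and to satisfy a nondegeneracy condition.

*Isolation.* Must a BIC disappear when $\kappa$ is perturbed? Whole bands of BICs arise by folding if the period is not the least one [18]. Yuan and Lu [21] remark that BICs otherwise seem to be isolated. This is known for particular standing modes in asymptotic regimes, such as narrow slits [12].

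### 1.3 Results

Let $D=-i\partial_x$, and let $\lambda_1(p)<\lambda_2(p)<\cdots$, for $0<\kappa<\frac12$, be the eigenvalues of
$$H(p)=a_c^{-1}\big[(D+\kappa)a_c(D+\kappa)-Eb_c\big]\quad\text{in }L^2(\mathbb T,a_c\,dx).$$
If $\lambda_j<0$, the $j$-th Bloch wave propagates across the core with wavenumber $q_j=\sqrt{-\lambda_j}$. Put
$$\mathcal D_N=\{p\in\mathcal D:\lambda_N<0<\lambda_{N+1}\}.$$

Call a BIC of parity $\sigma$ at $p_*\in\mathcal D$ *stable* if the following hold.

- **(S1)** It is the only mode of that parity at $p_*$, up to a factor.
- **(S2)** The nearby resonances of that parity, meaning the complex frequencies at which (1) has a nonzero outgoing solution, form one analytic branch of the form (2).
- **(S3)** It persists, at a nearby real $p$, under every sufficiently small real $L^\infty$ perturbation of $\varepsilon_h$ that is even in $x$ and $z$ and supported in $|z|\le h+L$.

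**Theorem 1 (existence and Weyl law).** *Let $\varepsilon$ be primitive and even in $x$. Fix a polarization and a parity, and let $\mathcal B_h\subset\mathcal D$ be the set of points that carry a BIC of that parity. There are an open set $\mathcal G\subset\mathcal D$ of full measure and a locally bounded function $\rho$ on $\mathcal G$ such that*
$$\lim_{h\to\infty}h^{-2}\sum_{p\in\mathcal B_h}\varphi(p)=\int\varphi\,\rho\,d\kappa\,dE\qquad\text{for all }\varphi\in C_c(\mathcal G).$$

*(a) We have $\rho>0$ on $\mathcal G\cap\mathcal D_N$ for every $N\ge2$. The set $\mathcal D_2$ is never empty, and there the density does not depend on the caps:*
$$\rho=\frac1{\pi^2}\left|\frac{\partial(q_1,q_2)}{\partial(\kappa,E)}\right|.$$
*A compact subset of $\mathcal G\cap\mathcal D_1$ contains no BIC for large $h$.*

*(b) In a compact subset of $\mathcal G$, all but $o(h^2)$ of the BICs are stable.*

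*(c) In TE polarization, all but $o(h^2)$ of the BICs in a compact subset of $\mathcal G\cap\mathcal D_2$ have $\ell_1\neq0$.*

In particular, for every such profile and every sufficiently large $h$, the slab has at least $ch^2$ stable BICs with $\kappa\ne0$, where $c>0$.

**Theorem 2 (isolation).** *Let $\varepsilon$ be primitive and lamellar, with no symmetry in $x$ assumed. Fix a polarization.*

*(a) For almost every $\kappa$, only countably many $h$ admit a BIC with wavenumber $\kappa$.*

*(b) For all $h$ outside a countable set, the set of BIC points in the whole $(\kappa,E)$-plane is totally disconnected. Each of its points off the Rayleigh curves $E=(\kappa+m)^2$, $m\in\mathbb Z$, is isolated.*

The mechanism behind Theorem 1 is interference between several Bloch waves in the core. It is known from coupled-wave and multimode Fabry–Pérot models [6, 15, 9], and long-domain limits are used in [7]. To turn it into a theorem for every profile, one must show that the interface coefficients cannot degenerate (Theorem 7) and control the resulting intersections (Section 5).

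The results have limits. The threshold on $h$ is not effective, and Theorem 1 gives no upper bound near the null set $\mathcal D\setminus\mathcal G$ or near $\partial\mathcal D$. I do not know whether the exceptional set in Theorem 2(b) is empty. Biperiodic slabs are not treated.

### 1.4 Tools

We use standard Floquet theory [4], analytic perturbation and Fredholm theory [10], elementary facts about analytic sets [11], and three published theorems.

- **Ax [3].** If holomorphic germs $y_1,\dots,y_N$ of one variable are $\mathbb Q$-linearly independent modulo constants, then $\mathbb C(y_1,\dots,y_N,e^{y_1},\dots,e^{y_N})$ has transcendence degree at least $N+1$ over $\mathbb C$.
- **Astala–Päivärinta [2].** A measurable scalar conductivity on the disc, bounded above and below by positive constants, is determined by its Dirichlet-to-Neumann map.
- **Unique continuation [1].** A solution of (1) on a connected planar domain that vanishes on an open set vanishes identically.

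## 2. The core

Work in $\Pi=(0,\frac12)\times\mathbb R$. There the $\lambda_j$ are simple and analytic, with locally analytic orthonormal eigenfunctions $\phi_j$. Since
$$\partial_E\lambda_j=-\int b_c|\phi_j|^2\le-1,$$
each $\lambda_j$ vanishes on one analytic curve $E=E_j(\kappa)>0$, called a *band edge*.

Let $\Delta(\lambda,E)$ be the Hill discriminant of $-(a_cy')'=(Eb_c+\lambda a_c)y$. It is entire, and $\lambda$ is an eigenvalue of $H(p)$ exactly when $\Delta(\lambda,E)=2\cos2\pi\kappa$.

Band edges and Rayleigh curves will be called *walls*. They are locally finite, and two walls of the same kind do not meet in $\Pi$.

**Lemma 3.** *Walls cross only at a discrete set of points. Moreover $E_1(\kappa)\le\kappa^2$ and $\mathcal D_2\ne\emptyset$.*

*Proof.* If a band edge met a Rayleigh curve in a nondiscrete set, the two would coincide. Then $\Delta(0,E)\equiv2\cos2\pi\sqrt E$. But Picard iteration gives
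$$\partial_E\Delta(0,0)=-4\pi^2\int a_c^{-1}\int b_c=-4\pi^2\int\varepsilon_c<-4\pi^2 .$$

Min–max with the test spaces $\operatorname{span}(1)$ and $\operatorname{span}(1,e^{-ix})$ gives $E_1\le\kappa^2$ and $E_2<(1-\kappa)^2$. The second inequality is strict because $\varepsilon_c\not\equiv1$ and nonzero trigonometric polynomials are nonzero almost everywhere. Also $E_2\ge(1-\kappa)^2/\|\varepsilon_c\|_\infty>\kappa^2$ for small $\kappa$. For such $\kappa$, points just above $E_2(\kappa)$ lie in $\mathcal D_2$. ∎

Write $\{f,g\}=\partial(f,g)/\partial(\kappa,E)$ and $q=(q_1,\dots,q_N)$.

**Lemma 4.** *If $\mathbf k,\mathbf k'\in\mathbb Z^N$ are linearly independent, then $\{\mathbf k\cdot q,\mathbf k'\cdot q\}\neq0$ almost everywhere in $\{E>E_N(\kappa)\}$.*

*Proof.* Otherwise, by analyticity,
$$\sum_{i<j}c_{ij}\frac{\{\lambda_i,\lambda_j\}}{q_iq_j}\equiv0$$
with integers $c_{ij}$ not all zero.

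Suppose that $F+G/q_j=0$ above the $j$-th band edge, with $F$ and $G$ analytic across it. Then $G^2=-\lambda_jF^2$, and the parity of the order of vanishing in $E$ forces $F\equiv G\equiv0$. Apply this to the largest $j$ that occurs in the sum, and then to the largest $i$ with $c_{ij}\ne0$. We obtain $\{\lambda_i,\lambda_j\}\equiv0$ for some $i<j$.

Hence $\lambda_j$ equals a constant $c>0$ on the curve $\lambda_i=0$. So
$$\Delta(c,E_i(\kappa))=2\cos2\pi\kappa=\Delta(0,E_i(\kappa)),$$
and therefore $\Delta(c,\cdot)\equiv\Delta(0,\cdot)$. However, the periodic problem $-(a_cy')'-\lambda a_cy=Eb_cy$ has a negative eigenvalue $E$ for $\lambda=c$, as the test function $y=1$ shows, and has none for $\lambda=0$. ∎

## 3. One interface

In this section the profile need not be even.

### 3.1 The interface operator

Set
$$s_j=\sqrt{\lambda_j},\qquad \gamma_m=\sqrt{(\kappa+m)^2-E},\qquad \zeta_j=\sigma e^{-2hs_j},$$
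with the convention $\sqrt{-t}=-i\sqrt t$ for $t>0$.

Let $X=H^1(\mathbb T\times(0,L))$. We regard $\psi_j=a_c\phi_j$ and $e_m=e^{imx}$ as elements of the antidual $X^*$, placed on $z=0$ and $z=L$ respectively:
$$\langle u,\psi_j\rangle=\int u(x,0)\overline{\psi_j(x)},\qquad \langle u,e_m\rangle=\int u(x,L)e^{-imx}.$$
We call them *channels*. Write $(g\otimes g)u=\langle u,g\rangle g$. Real-analytic functions of $p$, including $\overline{\psi_j}$, are always extended holomorphically to complex $p$.

Define $T(p):X\to X^*$ by
$$T=T_{\rm cap}+\sum_j s_j\,\psi_j\otimes\psi_j+\sum_m\gamma_m\,e_m\otimes e_m,$$
where $T_{\rm cap}$ is the operator of the form $\int_{\mathbb T\times(0,L)}(a|\nabla_\kappa u|^2-Eb|u|^2)$. By interpolation,
$$\sum_j(1+|s_j|)\,|\langle u,\psi_j\rangle|^2\asymp\|u(\cdot,0)\|^2_{H^{1/2}}.$$
So $T$ is bounded. It is the sum of a coercive and a compact operator, and it is positive definite for $E\le0$. The sum over $m$ is a Fourier multiplier, holomorphic in $p$ off the Rayleigh curves. The next lemma treats the sum over $j$.

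**Lemma 5.** *Suppose $\lambda_{n+1}(p_0)>0$. The operators*
$$\sum_{j>n}s_j\,\psi_j\otimes\psi_j\qquad\text{and}\qquad K_h=\sum_{j>n}\frac{2s_j\zeta_j}{1+\zeta_j}\,\psi_j\otimes\psi_j$$
*extend holomorphically to $p$ in a complex neighbourhood of $p_0$ and to $|h|>1$, $|\arg h|<\pi/3$. There $\|K_h\|\le Ce^{-c|h|}$.*

*Proof.* Let $P(p)$ be the Riesz projection onto the first $n$ eigenfunctions. Choose $C$ so that $\tilde H=H+CP\ge2\delta>0$ at $p_0$. The form of $\tilde H$ is holomorphic in $p$ and coercive on $H^1(\mathbb T)$.

The operator $a_c\tilde H^{1/2}:H^{1/2}\to H^{-1/2}$ is the Dirichlet-to-Neumann map of the coercive problem $u_{zz}=\tilde Hu$ on a half-cylinder. It is therefore holomorphic, by Lax–Milgram. Composing with $1-P$ gives the first operator.

The second is $a_cF(\tilde H)(1-P)$, where $F(\lambda)=2\sqrt\lambda/(1+\sigma e^{2h\sqrt\lambda})$. Near $p_0$ the numerical range of $\tilde H$ lies in the sector $|\arg(\lambda-\frac32\delta)|\le\pi/8$. Write $F(\tilde H)$ as a Cauchy integral over the rays $\delta+\mathbb R_+e^{\pm i\pi/4}$. On and between these rays, $\operatorname{Re}(h\sqrt\lambda)\ge c|h||\lambda|^{1/2}$. This gives both holomorphy and the bound. ∎

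Let $\Pi'$ be $\Pi$ with the crossings of walls removed. It is connected. As *local coordinates* we use $(\kappa,E)$ off the walls. At a point of a wall we use $(\kappa,s)$, where $s$ is the root $s_j$ or $\gamma_m$ that vanishes there. Then $E$ is holomorphic in $(\kappa,s^2)$, and the two sides of the wall are $s>0$ and $s\in-i\mathbb R_+$. If $g$ is the channel belonging to the wall, Lemma 5 gives
$$T(\kappa,s)=T_0(\kappa,s^2)+s\,g\otimes g,\qquad T_0\text{ holomorphic}. \tag{3}$$

Call a function defined almost everywhere on $\Pi'$ *continuable* if it is locally the restriction of a meromorphic function of the local coordinates.

**Lemma 6.** *A continuable function is either identically zero or nonzero almost everywhere. The inverse $R=T^{-1}$ exists almost everywhere, and $R(g,g'):=\langle Rg,g'\rangle$ is continuable for all channels $g,g'$.*

*Proof.* A meromorphic function on a polydisc that vanishes on an open piece of $\mathbb R^2$, or of $\mathbb R\times i\mathbb R$, vanishes identically. So the set of points at which the germ is zero is both open and closed in $\Pi'$. A nonzero germ vanishes only on a null set of real points. This proves the first claim.

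The family $T$ is holomorphic and Fredholm of index zero. Locally, it is invertible off the zeros of a holomorphic determinant, and its inverse is meromorphic if that determinant is not identically zero. The same connectedness argument applies to these determinants, and $T$ is invertible for $E<0$. ∎

The local choice of phase of $\phi_j$ does not affect any statement about vanishing.

### 3.2 Rigidity

The number
$$t_j=R(\psi_j,e_0)$$
measures the coupling of the $j$-th Bloch wave of the core to the zeroth diffraction order.

**Theorem 7 (rigidity).** *If the profile is primitive, then every $t_j$ is nonzero almost everywhere in $\Pi$.*

*Proof.* Write $g\sim g'$ if $R(g,g')\not\equiv0$. This relation is reflexive and symmetric, since $R$ is positive definite for $E<0$.

*Step 1: if $g\sim e_m\sim g'$, then $g\sim g'$.* Work at a point of the $m$-th Rayleigh curve, with $s=\gamma_m$. The channels depend only on $(\kappa,s^2)$. By (3) and the resolvent identity,
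$$R(g,g')\big|_{-s}-R(g,g')\big|_{s}=2s\,R(g,e_m)\big|_{-s}\,R(e_m,g')\big|_{s}.$$
The right side is a product of nonzero meromorphic germs. So $R(g,g')\not\equiv0$.

*Step 2: the classes of the $e_m$ are cosets.* For $E\le0$ we have $R(g,g')=\langle Gg,g'\rangle$. Here
$$G=(-\nabla_\kappa\cdot a\nabla_\kappa-Eb)^{-1}$$
acts on the whole cylinder, and channels are regarded as single layers. This formula extends $R(e_m,e_{m'})$ analytically to all real $\kappa$ when $E<0$. Multiplication by $e^{ix}$ gives
$$R(e_{m+1},e_{m'+1})(\kappa,E)=R(e_m,e_{m'})(\kappa+1,E).$$
So $\sim$ is a translation-invariant equivalence relation on the $e_m$. Its classes are the cosets of a subgroup of $\mathbb Z$.

*Step 3: the subgroup is $\mathbb Z$.* Otherwise there is $r\ge2$ such that $R(e_m,e_{m'})\equiv0$ whenever $r\nmid m'-m$.

Consider TE polarization. At $E=0$, the operator $G$ maps $e^{imx}\delta(z-z_0)$ to $e^{imx-\gamma_m|z-z_0|}/(2\gamma_m)$. For fixed $g,g'$ we have
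$$\partial_E\langle Gg,g'\rangle=\int\varepsilon\,Gg\,\overline{Gg'}. \tag{4}$$
Let $\hat\varepsilon_k(z)$ denote the Fourier coefficients of $\varepsilon$ in $x$. For $m,m'\ge0$ with $r\nmid m'-m$, we obtain
$$\int_{-\infty}^L\hat\varepsilon_{m'-m}(z)\,e^{(m+m'+2\kappa)(z-L)}\,dz=0\qquad(0<\kappa<\tfrac12).$$
By uniqueness for the Laplace transform, $\hat\varepsilon_k=0$ whenever $r\nmid k$. This contradicts primitivity.

Consider TM polarization. For $E<0$, the numbers $R(e_m,e_{m'})$ are the matrix entries of $(\Lambda+\operatorname{diag}\gamma_m)^{-1}$, where $\Lambda$ is the Dirichlet-to-Neumann map of the half-cylinder $z<L$. So $\Lambda$ commutes with translation by $2\pi/r$. Put $\kappa=0$ and let $E\uparrow0$. Then $\langle\Lambda f,f\rangle$ decreases to
$$\inf\Big\{\int_{z<L}a|\nabla u|^2:\ u\in H^1,\ u(\cdot,L)=f\Big\}.$$
The map $(x,z)\mapsto e^{z-L-ix}$ is conformal onto the punctured disc, and a point has zero capacity. Hence this infimum is, up to normalization, the Dirichlet-to-Neumann form of the transported conductivity $a$ on the disc. The form is invariant under rotation by $2\pi/r$. By the Astala–Päivärinta theorem, so is $a$. This again contradicts primitivity.

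*Step 4.* Fix $j$ and a point with $E<0$. If $u=R\psi_j$ had zero trace on $z=L$, its extension by zero would solve the homogeneous equation in $z>0$. Unique continuation would give $u=0$, which is impossible. So $\psi_j\sim e_m$ for some $m$. By Steps 3 and 1, $\psi_j\sim e_0$. ∎

## 4. Reduction to finitely many amplitudes

In the core, a solution of (1) has the form $\sum_j u_j(z)\phi_j(x)$ with $u_j''=\lambda_ju_j$. Put
$$f_j=u_j(h),\qquad d_j=u_j'(h),\qquad \xi_j=s_jf_j-d_j,\qquad \eta_j=s_jf_j+d_j=2s_jf_j-\xi_j.$$
If $\lambda_j\ne0$, then $u_j$ has parity $\sigma$ exactly when
$$\xi_j=\zeta_j\eta_j. \tag{5}$$

Restrict a mode to the upper cap and regard it as an element $u\in X$, so that $f_j=\langle u,\psi_j\rangle$. Green's formula gives $Tu=\sum_j\xi_j\psi_j$. If $\lambda_{n+1}>0$, eliminating the $\xi_j$ with $j>n$ by means of (5) gives
$$(T-K_h)u=\sum_{j\le n}\xi_j\psi_j. \tag{6}$$
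Conversely, let $p\in\mathcal D_N$ and $n=N$. A nonzero solution of (6) that satisfies (5) for $j\le N$ and $\langle u,e_0\rangle=0$ extends to a BIC of parity $\sigma$. This correspondence is one-to-one.

From here through Section 6, the profile is primitive and even in $x$. The antilinear involution $Ju(x,z)=\overline{u(-x,z)}$ fixes the $e_m$ and commutes with $H$ and $T_{\rm cap}$. We choose the $\phi_j$ to be fixed by $J$, and call vectors fixed by $J$ *real*.

Let $\mathcal G_0$ consist of the points of the sets $\mathcal D_N$ at which $T$ is invertible and $t_1\cdots t_N\ne0$. By Lemmas 3 and 6 and Theorem 7, it is open and has full measure in $\mathcal D$. Near a point of $\mathcal G_0\cap\mathcal D_N$, and for large $h\le\infty$ with $K_\infty=0$, define
$$W_h(p)=\{u\in X:\ (T-K_h)u\in\operatorname{span}(\psi_1,\dots,\psi_N),\ \ \langle u,e_0\rangle=0\}.$$
Through (6), the quantities $\xi_j,f_j,d_j,\eta_j$ with $j\le N$ are linear forms on $W_h(p)$. The map $\xi$ identifies $W_h(p)$ with a hyperplane
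$$\sum_{j\le N}t_{j,h}\,\xi_j=0,\qquad t_{j,h}=t_j+O(e^{-ch}).$$
For $N=1$ this space is zero. That proves the last assertion of Theorem 1(a), and we include $\mathcal G_0\cap\mathcal D_1$ in $\mathcal G$, with $\rho=0$ there. From now on $N\ge2$.

For real $p$ and $u\in W_h(p)$, equation (6) reads $Bu=-\sum_{j\le N}d_j\psi_j$. Here $B$ is $T-K_h$ with its imaginary terms deleted, namely those containing $s_1,\dots,s_N,\gamma_0$. Since $B$ commutes with $J$, the space $W_h(p)$ is $J$-invariant, and $f_j,d_j$ are real on real vectors. Hence
$$\xi_j=-\overline{\eta_j}\quad\text{on real vectors.} \tag{7}$$

Choose $N-1$ fixed real functionals on $X$ that are coordinates on $W_\infty$ at the base point. They are also coordinates on the nearby spaces $W_h(p)$. In these coordinates let $M_h(p,\zeta)$ be the $N\times(N-1)$ matrix with rows $\xi_j-\zeta_j\eta_j$, where $\zeta\in\mathbb C^N$ is now a free variable. Then $M_h=M_\infty+O(e^{-ch})$ for bounded $\zeta$ and $p$ in a complex neighbourhood of the base point, and
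$$p\in\mathcal B_h\iff\ker M_h\big(p,\zeta(p,h)\big)\ne0,\qquad \zeta(p,h)=\sigma e^{2ihq(p)}. \tag{8}$$
Products and exponentials of vectors are taken componentwise.

Let $\mathbb U=\{|\zeta_1|=\dots=|\zeta_N|=1\}$, with Haar probability measure $d\zeta$. By (7), for real $p$ and $\zeta\in\mathbb U$, each row of $M_h$ is a scalar multiple of a real form. Define the algebraic set
$$\Sigma_p=\{\zeta\in(\mathbb C\setminus0)^N:\ker M_\infty(p,\zeta)\ne0\}.$$

**Lemma 8.** *Let $p\in\mathcal G_0\cap\mathcal D_N$.*

1. *$\dim_{\mathbb C}\Sigma_p\le N-2$.*
2. *At each smooth point of $\Sigma_p$ there are indices $i\neq j$ such that the other $N-2$ rows have a one-dimensional kernel $\mathbb Cw$, and $\eta_i(w)\eta_j(w)\ne0$.*
3. *$\mathbb U$ contains a smooth point of $\Sigma_p$. If $N=2$, then $\Sigma_p$ is a single point.*

*Proof.* (1) The maximal minor that omits row $j$ does not depend on $\zeta_j$. It is nonzero at $\zeta=0$, because $t_j\ne0$ makes $(\xi_k)_{k\ne j}$ coordinates on $W_\infty$. A common factor of all the minors depends on no variable, so it is constant.

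(2) By (1), for some $i\neq j$ the $(\zeta_i,\zeta_j)$-plane through the point meets the tangent space trivially. The point is then isolated in the intersection of this plane with $\Sigma_p$.

Let $w\neq0$ lie in $\ker M_\infty$. Suppose the other rows vanished on a two-dimensional space containing $w$. The determinant of rows $i,j$ on that space would be a polynomial on the plane, vanishing at the point, whose nearby zeros all lie in $\Sigma_p$. This contradicts isolation. If $\eta_i(w)=0$, then $\xi_i(w)=0$ and $\zeta_i$ can be varied freely, which also contradicts isolation. The same applies to $j$.

(3) For any unimodular $\zeta_3,\dots,\zeta_N$, the corresponding $N-2$ rows have a common real null vector $w\ne0$. By (7) we can choose unimodular $\zeta_1,\zeta_2$ so that the first two rows also annihilate $w$. So the semialgebraic set $\Sigma_p\cap\mathbb U$ has real dimension at least $N-2$. The singular locus of $\Sigma_p$ has complex dimension at most $N-3$, so it meets the totally real torus $\mathbb U$ in real dimension at most $N-3$.

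If $N=2$, then $W_\infty=\mathbb Cw$ with $\xi_1(w)\xi_2(w)\neq0$, and $\zeta$ is determined. ∎

Fix a smooth point of $\Sigma_p$ in $\mathbb U$. For nearby real $p$, nearby $\zeta\in\mathbb U$ and large $h\le\infty$, the rows other than $i,j$ still have a one-dimensional kernel, spanned by a real vector $w_h$. By (7) the numbers $\zeta_k\eta_k(w_h)/\xi_k(w_h)$, for $k=i,j$, are unimodular and close to $1$. Let $\Phi_h(p,\zeta)\in\mathbb R^2$ be the pair of their arguments. Then $\Phi_h\to\Phi_\infty$ in $C^1$, the map $\Phi_\infty(p,\cdot)$ is a submersion, and
$$\ker M_h\ne0\iff\Phi_h=0,\qquad |M_hw|\ge c\,|\Phi_h|\,|w|\quad\text{for all }w. \tag{9}$$
The inequality holds because the other rows control the component of $w$ transverse to $w_h$. In particular, the smooth points of $\Sigma_p$ in $\mathbb U$ form a nonempty real manifold $S_p$ of dimension $N-2$.

Call $p_*\in\mathcal B_h$ *regular* if the kernel in (8) is one-dimensional at $p_*$ and, for some $c>0$,
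$$|M_h(p,\zeta(p,h))\,w|\ge c\,|p-p_*|\,|w|\quad\text{for all }w\text{ and all real }p\text{ near }p_*. \tag{10}$$

## 5. The Weyl law

Let $q'(p)$ be the $N\times2$ Jacobian matrix of $q$. For $v$ in a bounded subset of $\mathbb C^2$, and locally uniformly in real $p$,
$$M_h\big(p+\tfrac vh,\ \zeta(p+\tfrac vh,h)\big)=M_\infty\big(p,\ \zeta(p,h)\,e^{2iq'(p)v}\big)+O(1/h). \tag{11}$$
For $\zeta\in\mathbb U$ put
$$Z(p,\zeta)=\{v\in\mathbb C^2:\zeta e^{2iq'(p)v}\in\Sigma_p\}.$$
Let $\mathcal N(p,\zeta)$ be the number of real $v\in Z(p,\zeta)$ with $|v|<1$. Let $\mathcal N_h(p)$ be the number of points of $\mathcal B_h$ at distance less than $1/h$ from $p$.

Define $\mathcal G\cap\mathcal D_N$ as the set of $p\in\mathcal G_0\cap\mathcal D_N$ such that no $Z(p,\zeta)$ with $\zeta\in\mathbb U$ accumulates at a real point.

**Lemma 9.** *The set $\mathcal G$ is open and has full measure. On compact subsets of $\mathcal G$, the functions $\mathcal N$ and $\mathcal N_h$ are bounded, uniformly in $\zeta$ and in large $h$.*

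*Proof. Full measure.* For almost every $p\in\mathcal G_0\cap\mathcal D_N$, all the Jacobians in Lemma 4 are nonzero. In particular $\mathbf k^{\mathsf T}q'(p)\ne0$ for every nonzero $\mathbf k\in\mathbb Z^N$. Fix such a $p$.

Suppose that some $Z(p,\zeta)$ has an accumulation point. Being an analytic set, it then contains a nonconstant holomorphic curve $v(\tau)$. Put $y=2iq'(p)v(\tau)$. The field $\mathbb C(y)$ has transcendence degree at most $2$, and $\mathbb C(e^y)$ has transcendence degree at most $\dim\Sigma_p\le N-2$. By Ax's theorem, $\mathbf k\cdot y$ is constant for some integer vector $\mathbf k\neq0$.

So the curve lies on a line, and we may take $v=v_0+\tau v_1$ with $v_1\neq0$. By the choice of $p$, the entries of $q'(p)v_1$ cannot satisfy two independent integer relations. Hence $N-1$ of them are $\mathbb Q$-linearly independent. The corresponding exponentials $e^{y_j(\tau)}$ are algebraically independent, which contradicts $\dim\Sigma_p\le N-2$.

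*Openness and bounds.* Fix $p\in\mathcal G$, $\zeta\in\mathbb U$ and $v_0\in\mathbb R^2$. Near $v_0$, the maximal minors of $M_\infty(p,\zeta e^{2iq'(p)v})$ have no common zero except possibly $v_0$. The same holds for two suitable linear combinations of them. Indeed, take the first not identically zero, and the second not identically zero on any of the finitely many local branches of the zero set of the first.

By Rouché's theorem in two variables, there is a ball about $v_0$ in which all sufficiently small holomorphic perturbations of this pair have at most a fixed finite number of common zeros. The claims follow from (11) and the compactness of $\mathbb U$ and of the closed real unit disc. ∎

**Comparison of the counts.** For $p\in\mathcal G\cap\mathcal D_N$, consider the map between $N$-dimensional manifolds
$$\Psi_p:S_p\times\mathbb R^2\to\mathbb U,\qquad \Psi_p(\zeta',v)=\zeta'e^{-2iq'(p)v}.$$
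Let $\mathcal O$ be the set of pairs $(p,\zeta)$ such that every real $v\in Z(p,\zeta)$ with $|v|\le1$ has three properties:

- $|v|<1$;
- $\zeta e^{2iq'(p)v}\in S_p$;
- $v$ is a nondegenerate zero of $v\mapsto\Phi_\infty(p,\zeta e^{2iq'(p)v})$.

For each $p$, almost every $\zeta$ qualifies. The first two properties fail only on images of sets of dimension at most $N-1$. The third fails only at critical values of $\Psi_p$, and Sard's theorem applies.

By the implicit function theorem, $\mathcal O$ is open and $\mathcal N$ is locally constant on it. The same theorem, with (9) and (11), shows that for large $h$,
$$\mathcal N_h(p)=\mathcal N(p,\zeta(p,h)) \tag{12}$$
whenever $(p,\zeta(p,h))$ lies in a given compact subset of $\mathcal O$. All the BICs counted in (12) are nondegenerate zeros of $p\mapsto\Phi_h(p,\zeta(p,h))$. By (9), they are regular.

**Equidistribution.** Let $\varphi\in C_c(\mathcal G\cap\mathcal D_N)$. For $\mathbf k\ne0$, the gradient of $\mathbf k\cdot q$ is nonzero almost everywhere by Lemma 4. So $\mathbf k\cdot q$ pushes $\varphi\,dp$ forward to an absolutely continuous measure, and
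$$\int\varphi\,e^{2ih\,\mathbf k\cdot q}\,dp\to0$$
by the Riemann–Lebesgue lemma. Therefore the image of $dp$ under $p\mapsto(p,\zeta(p,h))$ converges vaguely to $dp\,d\zeta$.

Insert a continuous cutoff that is compactly supported in $\mathcal O$ and equals $1$ on all but a set of small measure in $\operatorname{supp}\varphi\times\mathbb U$. Use (12) on its support, and Lemma 9 for the remainder. This gives
$$\int\varphi\,\mathcal N_h\,dp\to\pi\int\varphi\rho\,dp,\qquad \rho(p):=\frac1\pi\int_{\mathbb U}\mathcal N(p,\zeta)\,d\zeta .$$
By Lemma 9 there are $O(h^2)$ BIC points near $\operatorname{supp}\varphi$. Hence
$$\int\varphi\,\mathcal N_h\,dp=\sum_{p'\in\mathcal B_h}\int_{|p-p'|<1/h}\varphi\,dp=\frac\pi{h^2}\sum_{p'\in\mathcal B_h}\varphi(p')+o(1).$$
This proves the limit in Theorem 1. Counting only regular BICs gives the same limit. So all but $o(h^2)$ of the BICs in a compact subset of $\mathcal G$ are regular.

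**The density.** By Lemma 9, the restriction of $\Psi_p$ to $S_p\times\{|v|<1\}$ has finite fibres. By the constant rank theorem, it has rank $N$ somewhere. Its image therefore has positive measure, and $\rho(p)>0$.

For $N=2$, the set $S_p$ is one point. The area formula gives
$$\int\mathcal N\,d\zeta=\pi\cdot\frac{4|\det q'|}{(2\pi)^2},$$
so $\rho=|\det q'|/\pi^2$. This completes the proof of Theorem 1(a).

## 6. Stability and group velocity

Theorem 1(b) follows from the next proposition. Persistence under a nondegeneracy assumption is known [21, 13]. We give a direct argument that connects it with (10).

**Proposition 10.** *A regular BIC is stable.*

*Proof.* Property (S1) is part of regularity. Let $u_*$ be the mode, chosen real.

Work in $H^1(\mathbb T\times(0,h+L))$, with a Dirichlet condition at $z=0$ if $\sigma=-1$. Place the $e_m$ on $z=h+L$. Let $A(p)$ be the operator of the form
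$$\int\big(a_h|\nabla_\kappa u|^2-Eb_h|u|^2\big)+\sum_{m\ne0}\gamma_m|\langle u,e_m\rangle|^2,$$
and put $A_\beta=A+\beta\,e_0\otimes e_0$. Outgoing solutions form the kernel of $A_{\gamma_0}$. For real $p$, taking imaginary parts shows that they satisfy $\langle u,e_0\rangle=0$. So at $p_*$ this kernel is $\mathbb Cu_*$.

Apply the analytic Fredholm theorem in $\beta$ on the quotient by $\mathbb Cu_*$. It gives a real $\beta$ with $\ker A_\beta(p_*)=\mathbb Cu_*$. By unique continuation, $\langle u_*,e_m\rangle\ne0$ for some $m\neq0$. Normalize this number to be $1$. For $p$ near $p_*$, the bordered systems
$$A_\beta u=\nu e_m,\quad\langle u,e_m\rangle=1,\qquad\qquad A_\beta\tilde u=e_0-\mu e_m,\quad\langle\tilde u,e_m\rangle=0$$
have unique solutions $(u,\nu)$ and $(\tilde u,\mu)$. They are analytic in $p$ and real for real $p$. Pairing the second equation with $u$ gives $\mu=\langle u,e_0\rangle$. Put $k=\langle\tilde u,e_0\rangle$.

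The solutions of $A_\beta U=\alpha e_0$ are $U=\alpha'u+\alpha\tilde u$ with $\nu\alpha'=\mu\alpha$. Such a solution is outgoing when $\alpha=(\beta-\gamma_0)(\mu\alpha'+k\alpha)$. So the resonances are given by
$$\nu=\chi\mu^2,\qquad \chi=\big((\beta-\gamma_0)^{-1}-k\big)^{-1}. \tag{13}$$
For real $p$ we have $\operatorname{Im}\chi>0$. Hence the BICs near $p_*$ are exactly the real solutions of $\nu=\mu=0$. Differentiating the first bordered system at $p_*$ gives
$$\partial_E\nu=-\int_{z>0}b_h|u_*|^2<0,\qquad \partial_\kappa\nu=2\operatorname{Re}\int_{z>0}a_h\,\big((D+\kappa)u_*\big)\overline{u_*}. \tag{14}$$

For real $p$, the function $u(p)$ solves (1) inside the slab and has parity $\sigma$. Its restriction to the cap satisfies (5) exactly, and it satisfies (6) with the extra source $\nu e_m+(\gamma_0-\beta)\mu e_0$. Also $\langle u,e_0\rangle=\mu$. Thus
$$\sum_j t_{j,h}\xi_j=O(|\nu|+|\mu|).$$
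Adjusting $\xi_1$, we find $w\in W_h(p)$ with $|w|\asymp1$ and $|M_hw|=O(|\nu|+|\mu|)$. By (10), $|\nu|+|\mu|\ge c|p-p_*|$. So the map $(\nu,\mu)$ has an invertible Jacobian at $p_*$.

Along the real curve $\nu=0$ we therefore have $\mu=\mu_1(\kappa-\kappa_*)+\cdots$ with $\mu_1\neq0$. Solving (13) for $E$ gives one analytic branch, with
$$\operatorname{Im}E=\frac{\mu_1^2\operatorname{Im}\chi(p_*)}{\partial_E\nu(p_*)}\,(\kappa-\kappa_*)^2+O(|\kappa-\kappa_*|^3).$$
This proves (S2).

Under the perturbations in (S3), the map $(\nu,\mu)$ stays real and changes little in $C^1$. Its nondegenerate zero persists. ∎

*Proof of Theorem 1(c).* By (13), $\ell_1\ne0$ exactly when the second integral in (14) is nonzero. Rescale the real mode to have norm one on the cap. In the core it equals $u_1\phi_1+u_2\phi_2$ plus a remainder that is bounded in $H^1$ uniformly in $h$. Its $H^1$ norm outside the core is also bounded. Since $q_1\ne q_2$ and $\partial_\kappa\lambda_j=2\operatorname{Re}\int a_c((D+\kappa)\phi_j)\overline{\phi_j}$, the integral equals
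$$\frac h2\sum_{j=1}^2\Big(f_j^2+\frac{d_j^2}{q_j^2}\Big)\partial_\kappa\lambda_j+O(\sqrt h)=\frac h2\sum_{j=1}^2\xi_j\eta_j\frac{\partial_\kappa\lambda_j}{\lambda_j}+O(\sqrt h).$$

The line $W_\infty$ is spanned by $w=R(t_2\psi_1-t_1\psi_2)$. Let $\Gamma(p)$ be the last sum evaluated on $w$, so that $\xi=(t_2,-t_1)$ and $\eta_j=2s_j\langle w,\psi_j\rangle-\xi_j$. These formulas define a continuable function on $\Pi'$. It suffices to show that $\Gamma\not\equiv0$. Then its zeros in a compact subset of $\mathcal G\cap\mathcal D_2$ form a compact null set, and by the Weyl law small neighbourhoods of that set contain an arbitrarily small multiple of $h^2$ BICs.

In TE polarization at $E=0$, we have $\phi_1=1$, $\phi_2=e^{-ix}$ and $t_1\neq0$, and $R$ is diagonal in the Fourier index. Hence
$$\xi_1\eta_1=O(E^2),\qquad \xi_2\eta_2=t_1^2\big(2s_2R(\psi_2,\psi_2)-1\big)+O(E^2).$$
Put $\gamma=1-\kappa$ and $\bar\varepsilon_c=\int\varepsilon_c$. At $E=0$ we have $\partial_Es_2=-\bar\varepsilon_c/(2\gamma)$ and $\partial_E\phi_2\perp\phi_2$. So (4) gives
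$$2s_2R(\psi_2,\psi_2)-1=\frac E{2\gamma}\int_0^\infty\big(\hat\varepsilon_0(z)-\bar\varepsilon_c\big)e^{-2\gamma z}\,dz+O(E^2).$$
This Laplace transform is not identically zero in $\gamma$, because $\hat\varepsilon_0=1\neq\bar\varepsilon_c$ for $z>L$. Finally, $\partial_\kappa\lambda_2=-2\gamma\ne0$ at $E=0$. So $\Gamma\not\equiv0$. ∎

## 7. Proof of Theorem 2

Let the profile be primitive and lamellar. Then $T$ is invertible at every point of $\Pi'$. Indeed, if $Tu=0$, then $u=\sum_m\hat f_me^{imx-\gamma_mz}$ in the cap, and matching at $z=0$ gives
$$\sum_js_j|f_j|^2+\sum_m\gamma_m|\hat f_m|^2=0.$$
Each term lies in $[0,\infty)$ or in $-i[0,\infty)$, so all terms vanish. On $\Pi'$, either no $s_j$ or no $\gamma_m$ is zero. Hence $u=0$.

By Lemma 3, Theorem 7 and Fubini's theorem, almost every $\kappa\in(0,\frac12)$ has two properties:

- the line $\{\kappa\}\times\mathbb R$ lies in $\Pi'$;
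- each $t_j(\kappa,\cdot)$ is nonzero almost everywhere.

Fix such a $\kappa$, and suppose that BICs exist for uncountably many $h$. We may assume that they all have the same parity $\sigma$ and the same set
$$O=\{m:(\kappa+m)^2\le E\},$$
which contains $0$.

### Step 1. Continuation to large thickness

Let $V_h$ be the space of $u\in H^1(\mathbb T\times\mathbb R)$ of parity $\sigma$ whose Fourier coefficients $\hat u_m(z)$, $m\in O$, vanish for $|z|\ge h$. Our BICs lie in $V_h$. Consider on $V_h$ the eigenvalue problem for the pair of forms
$$\mathfrak a_h[u]=\int a_h|\nabla_\kappa u|^2,\qquad \mathfrak b_h[u]=\int b_h|u|^2 .$$
For $E<E_+:=\min_{m\notin O}(\kappa+m)^2$, the form $\mathfrak a_h-E\mathfrak b_h$ is coercive up to a compact term. So the spectrum below $E_+$ is discrete. As $h$ increases, $V_h$ and $b_h$ increase and $a_h$ decreases. By min–max, the ordered eigenvalues are nonincreasing.

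Rescale the core to $|z|<1$ and translate the exterior. The forms become analytic in $h$ on the fixed space $V_1$. Represent them by bounded operators $\mathsf A_h$ and $\mathsf B_h$. The first is positive definite because $\kappa\notin\mathbb Z$.

Rellich's theorem, applied to $\mathsf A_h^{-1/2}\mathsf B_h\mathsf A_h^{-1/2}$, arranges the eigenvalues below $E_+$ in countably many analytic branches with analytic eigenspaces. Distinct branches meet at only countably many points. Each branch is nonincreasing, so it stays below $E_+$ and continues to all larger $h$.

On some branch $E(h)$, the eigenspace contains a mode of (1) for uncountably many $h$. An eigenvector $u$ is a mode exactly when the functional $\mathfrak a_h(u,\cdot)-E(h)\mathfrak b_h(u,\cdot)$ vanishes on all of $H^1$. Form these functionals for a local analytic basis of the eigenspace. Their Gram determinant is analytic in $h$, and it vanishes exactly when the eigenspace contains a mode. By the identity theorem, it vanishes along the whole branch.

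Thus for all large $h$ there is a mode at $E(h)$ with $\langle u,e_0\rangle=0$. Moreover $E(h)\downarrow E_\infty$ for some $E_\infty\geq0$.

### Step 2. The limit is a band edge

Let $N\ge0$ be the number of negative $\lambda_j(E_\infty)$. Put $n=N+1$ if $\lambda_{N+1}(E_\infty)=0$, and $n=N$ otherwise. For large $h$, equation (6) gives
$$u=(T-K_h)^{-1}\sum_{j\le n}\xi_j\psi_j,\qquad\xi\ne0.$$
Hence $(\eta_k)_{k\le N}=Q\xi$ for an $N\times n$ matrix $Q(E,h)$, which converges as $(E,h)\to(E_\infty,\infty)$. Let $Q'$ be its leading $N\times N$ block, with limit $Q'_\infty$. Writing $\xi'=(\xi_k)_{k\le N}$ and $\zeta'=(\zeta_k)_{k\le N}$, condition (5) gives
$$\xi'=\operatorname{diag}(\zeta')\,Q\xi. \tag{15}$$

The matrix $Q'_\infty$ is a contraction in a weighted norm. To see this, let $Tu=\sum_{k\le N}\xi_k\psi_k$. Then
$$\operatorname{Im}\sum_{k\le N}\xi_k\overline{f_k}=\operatorname{Im}\langle Tu,u\rangle\le-\sum_{k\le N} q_k|f_k|^2 ,$$
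which is equivalent to $\sum|\eta_k|^2/q_k\le\sum|\xi_k|^2/q_k$. So the polynomial
$$\mathcal P(\zeta')=\det\big(I-\operatorname{diag}(\zeta')Q'_\infty\big)$$
has constant term $1$ and no zero in the open unit polydisc. If $N=0$, set $\mathcal P=1$.

Let $q^\infty=(q_k(E_\infty))_{k\le N}$. Its entries are positive. So there is $\tau_0$ such that, for every unimodular $\zeta'$, the mean of $\mathcal P(\zeta'e^{2i\tau q^\infty})$ over $0\le\tau\le\tau_0$ has modulus at least $\frac12$.

The differences $E(l\tau_0)-E((l+1)\tau_0)$ are nonnegative and summable in $l$. So they are $o(1/l)$ along a subsequence. On the corresponding intervals,
$$h\,q_k(E(h))=l\tau_0\,q_k(E(l\tau_0))+(h-l\tau_0)\,q_k^\infty+o(1).$$
We can therefore choose $h_l\to\infty$ along which $\zeta'$ converges to a unimodular vector $\zeta^*$ with $|\mathcal P(\zeta^*)|\ge\frac12$.

If $n=N$, equation (15) now forces $\xi=0$ at $h_l$ for large $l$, which is impossible. So $n=N+1$ and $E_\infty=E_n(\kappa)$. For the same reason $\xi_n\ne0$ for $h$ near $h_l$, and we normalize $\xi_n=1$.

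In the rest of the proof write $q=is_n$. By (3), both $E$ and $T$ are holomorphic in $q$ near $0$, and $E$ is even in $q$. Whenever $I-\operatorname{diag}(\zeta')Q'$ is invertible, (15) determines $\xi'$, and hence $u=u(q,h)$, holomorphically. These quantities are bounded along $h_l$.

At $h_l$ we have $q=q_l\ge0$, and $q_l\to0$. If $q_l=0$, then $u_n$ is constant or proportional to $z$. Then $1=\xi_n\in\{0,-f_n/h_l\}$, which is impossible for large $l$. So $q_l>0$. With $\theta=qh$, condition (5) for $j=n$ becomes
$$1+\sigma e^{-2i\theta}+2iq\,f_n(q,h)=0. \tag{16}$$
Hence $q_lh_l$ is within $O(q_l)$ of a real zero $\theta_l$ of $1+\sigma e^{-2i\theta}$. Since $h_l\to\infty$, we have $\theta_l\ne0$ for large $l$. Thus $\theta_l\ge\pi/2$, and $\theta_l/h_l\to0$.

### Step 3. Complex thickness

Consider
$$h=h_l+(1+i)\tau\quad(\tau\ge0),\qquad |\theta-\theta_l|\le1,\qquad q=\theta/h .$$
On this set $|q|\le(\theta_l+1)/h_l\to0$ as $l\to\infty$.

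For $k\le N$ write $q_k=g_k(q^2)$ with $g_k$ holomorphic. The phase $h\,g_k(\theta^2/h^2)$ has $h$-derivative $q_k^\infty+o(1)$ and $\theta$-derivative $o(1)$, uniformly on the set. So
$$\zeta_k=\zeta_k^*\exp\big(2i(1+i)\tau q_k^\infty+o(1)(1+\tau)\big).$$
It follows that $|\zeta'|\le Ce^{-c\tau}$, and that $\zeta'$ is uniformly close to the compact set
$$\{\zeta^*e^{2i(1+i)\tau q^\infty}:\tau\ge0\}\cup\{0\}.$$
The polynomial $\mathcal P$ has no zero on this set. By Lemma 5, for large $l$ the function $u(q,h)$ is therefore holomorphic and bounded independently of $l$, and $\xi'=O(e^{-c\tau})$.

Fix a large $l$. By Rouché's theorem, (16) has exactly one root $\theta(h)$ in $|\theta-\theta_l|<1$. This root is holomorphic in a neighbourhood of the ray. For real $h$ near $h_l$, it is the root given by our branch of modes. So the holomorphic function
$$h\mapsto\big\langle u(\theta(h)/h,\,h),\,e_0\big\rangle$$
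vanishes on a real interval, and hence on the whole ray.

As $\tau\to\infty$, both $\xi'$ and $K_h$ are exponentially small. Therefore
$$t_n(q)=O(e^{-c\tau}),\qquad\text{where } |q|=|\theta(h)/h|\asymp1/\tau .$$
But $t_n$ is holomorphic at $q=0$, so it vanishes identically. This contradicts the choice of $\kappa$. Together with the symmetries in $\kappa$, it proves Theorem 2(a).

### Step 4. Isolation

Choose a countable dense set of wavenumbers for which (a) holds. Discard the countably many $h$ that admit a BIC at one of them.

For any remaining $h$, a connected set of BIC points projects to an interval of wavenumbers that misses a dense set. So it lies on one vertical line. At fixed $\kappa$, the self-adjoint problem (1) has only countably many eigenvalues. The connected set is therefore a single point.

Off the Rayleigh curves and above the light line, the BIC points are the real points at which the outgoing problem for the slab has a kernel. That problem is an analytic Fredholm family, so these points form a real-analytic set. Real-analytic sets are locally connected, so a totally disconnected one is discrete. This proves Theorem 2(b). ∎
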